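\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\RR{{\mathcal R}}
\def\FF{{\mathfrak F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\WDiv}{WDiv}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\SAmple}{SAmple}
\DeclareMathOperator{\Ample}{Ample}

\begin{document}

\title{Bunched rings and local rings}
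\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchtold and Hausen characterized the varieties defined by bunched rings as the normal $A_2$-maximal varieties with constant units, free finitely generated divisor class group and finitely generated Cox ring. We give a short proof of this theorem by comparing local rings inside the function field. It uses neither toric geometry nor invariant theory, and it works in every characteristic. Their descriptions of the singularities, the Picard group and the cones of divisors follow from the same argument.
\end{abstract}

\maketitle

\section*{Introduction}

A toric variety can be recovered from its homogeneous coordinate ring and a finite amount of combinatorial data~\cite{Co}, and the same holds for a Mori dream space~\cite{HuKe}. Berchtold and Hausen~\cite{BeHa} extended this principle to a large class of varieties that need not be quasiprojective. Consider a normal variety $X$ over an algebraically closed field $\KK$ such that $\OO^*(X)=\KK^*$ and $\Cl(X)$ is a lattice, that is, finitely generated and free. After lifting $\Cl(X)$ isomorphically to a group $K$ of Weil divisors, one has the \emph{Cox ring}
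$$
\RR(X) \;=\; \bigoplus_{D\in K}\Gamma(X,\OO(D)).
$$

A \emph{bunched ring} $(R,\FF,\Phi)$ consists of a lattice graded factorial algebra $R$, homogeneous prime generators $\FF=\{f_1,\dots,f_r\}$, and a collection $\Phi$ of pairwise overlapping cones spanned by degrees of the $f_i$. It defines a variety $X(R,\FF,\Phi)$; the details are recalled in Section~\ref{sec:bunch}. A variety has the \emph{$A_2$-property} if each pair of its points lies in an affine open subset. An $A_2$-variety is \emph{$A_2$-maximal} if it is not a proper open subset, with complement of codimension at least two, of another $A_2$-variety. Projective varieties are examples. The main theorem of~\cite{BeHa}, Theorem~4.2 there, is the following; see Theorem~\ref{main}.

\begin{introthm}
For a bunched ring $(R,\FF,\Phi)$ with grading lattice $K$, the variety $X=X(R,\FF,\Phi)$ is normal and $A_2$-maximal, and
$$
\OO^*(X)=\KK^*,\quad \Cl(X)\cong K,\quad \RR(X)\cong R,\quad \dim X=\dim R-\rank K .
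$$
Every normal $A_2$-maximal variety with only constant units, a lattice as divisor class group and a finitely generated Cox ring is of this form.
\end{introthm}

The proof in~\cite{BeHa} extends a quotient presentation of $X$ to an ambient toric variety. It rests on an existence criterion for good quotients and on the theory of bunches for toric varieties. Arzhantsev and Hausen~\cite{ArHa} replaced the toric geometry by a study of orbit cones. Their approach, which is also that of~\cite{Ha} and~\cite[Chap.~3]{ADHL}, is the simplest one we know of. It has three stages. One embeds the relative spectrum of the Cox sheaf into $\Spec R$ as an open set with a good torus quotient. One classifies the maximal open sets having an $A_2$-quotient, by means of closed orbits and saturated inclusions. Finally, one computes the class group and the Cox ring of such a quotient by descent from the locus where the torus acts freely.

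The proof given here stays on $X$ and needs no group action. It starts from the fact that, in a local ring, a sum equal to $1$ has an invertible summand. Hence a homogeneous element of $R$ whose divisor misses a point $x\in X$ has the same degree as a monomial in the $f_i$ whose divisor misses $x$. This gives the following in a few lines; see Proposition~\ref{local} and Corollary~\ref{overlap}.

\begin{introthm}
Let $X$ have the Cox ring $R$. For $x\in X$, let $f$ be the product of those $f_i$ whose divisor misses $x$, and let $\tau(x)$ be the cone spanned by their degrees. Then $\OO_{X,x}$ is a localization of the degree zero part of $R_f$. If $x$ and $y$ lie in a common affine open set, then the relative interiors of $\tau(x)$ and $\tau(y)$ meet.
\end{introthm}

So the points of an $A_2$-variety provide a bunch, and the local rings of the variety occur among those of $X(R,\FF,\Phi)$. This takes the place of the first two stages. The third one becomes the observation that the prime divisors of $X(R,\FF,\Phi)$ are given by the homogeneous primes of $R$. We use only textbook facts, and we also prove the factoriality of the Cox ring. The assumption of characteristic zero made in~\cite{BeHa} is not needed. As in~\cite{BeHa}, class groups are free; for torsion, see~\cite{Ha}.

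Several ingredients come from earlier work. The gluing in Section~\ref{sec:bunch} is that of~\cite[Sec.~2]{BeHa}. Maximal overlapping collections, the verification of the $A_2$-property on a union of two charts, and the idea that a common affine neighbourhood yields a common interior point of two cones are taken from~\cite[Props.~1.6 and~1.8]{ArHa}, where they concern torus orbits. Section~\ref{sec:model} is known in substance. Factoriality is due to~\cite{BeHa1} and~\cite{ElKuWa}, its derivation from the monoid of effective divisors follows~\cite{Ar}, and the description of Cox sheaves, their stalks and the locally principal classes by valuations is developed by Bechtold~\cite{Be}. Our contribution is the direct route from these ingredients to the theorem.

In the last section we read off the descriptions of the singularities, the Picard group and the cones of divisors found in~\cite{BeHa}. We do not revisit the further applications given there, such as those to Fano varieties, quadrics and surfaces.

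\tableofcontents

\section{Graded rings and models}\label{sec:model}

This section expresses in terms of valuations what it means for a variety to have a given Cox ring.

The field $\KK$ is algebraically closed, of any characteristic. Varieties are separated integral schemes of finite type over $\KK$, and points are closed. All local rings of a variety $X$ are viewed as subrings of its function field. We use two standard facts.
\begin{itemize}
\item[(V1)] An irreducible closed subset $Y\subset X$ is determined by $\OO_{X,Y}$, and it meets an affine open set $U \ne \emptyset$ if and only if $\OO(U)\subset\OO_{X,Y}$.
\item[(V2)] If $X'$ has the same function field as $X$, and every $\OO_{X,x}$ is a local ring of $X'$, then the birational map from $X$ to $X'$ is an open embedding.
\end{itemize}
The first holds because a valuation has at most one centre on $X$, see~\cite[Thm.~II.4.3]{Hart}. In the second, the map is an open embedding near each point, and it is injective by~(V1).

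A lattice can be made into a totally ordered group. Comparing extreme terms, one sees that in a lattice graded domain the factors of a nonzero homogeneous element are homogeneous, and that primality of a homogeneous element may be tested on products of homogeneous elements.

We call an algebra $R$, graded by a lattice $K$, \emph{admissible} if it is finitely generated and factorial, $R^*=\KK^*$ holds, and the grading is faithful, i.e., the occurring degrees generate $K$. We write $R^+$ for the monoid of nonzero homogeneous elements and set
$$
H:=\{a/b;\; a,b\in R^+\},\qquad L:=\{h\in H;\; \deg h=0\}\cup\{0\}.
$$
Then $L$ is a field, and the degree identifies $H/L^*$ with $K$. Let $P$ be a set of representatives of the homogeneous primes of $R$ up to scalars. It is a basis of the free abelian group $H/\KK^*$. The exponent of $p\in P$ in $h\in H$ is denoted by $\nu_p(h)$, and $\nu_p(0):=\infty$.

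\begin{definition}
A \emph{model} of an admissible algebra $R$ is a normal variety $X$ with function field $L$, together with a bijection $p\mapsto D_p$ from $P$ onto the set of prime divisors of $X$, such that each $g\in L^*$ has order $\nu_p(g)$ along $D_p$.
\end{definition}

On a model, the divisor map of $L^*$ extends to
$$
\dv\colon H\to\WDiv(X),\qquad h\mapsto\sum_{p\in P}\nu_p(h)D_p .
$$
This homomorphism is surjective with kernel $\KK^*$, and $\dv(h)$ is effective if and only if $h\in R$.

\begin{lemma}\label{model2cox}
Every model $X$ of an admissible algebra $R$ satisfies
$$
\OO^*(X)=\KK^*,\quad \Cl(X)\cong K,\quad \RR(X)\cong R,\quad \dim X=\dim R-\rank K .
$$
The class of $\dv(h)$ corresponds to $\deg h$.
\end{lemma}

\begin{proof}
The properties of $\dv$ give $\OO^*(X)=\KK^*$ and $\Cl(X)\cong H/L^*=K$. Choose a homomorphism $s\colon K\to H$ with $\deg s(w)=w$. The divisors $\dv s(w)$ form a group lifting $\Cl(X)$, and the bijections
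$$
\Gamma(X,\OO(\dv s(w)))\to R_w,\qquad g\mapsto g\,s(w)
$$
add up to a graded isomorphism $\RR(X)\to R$. The Laurent polynomial ring $\bigoplus_w L\,s(w)$ over $L$ has the same quotient field as $R$, which gives the dimension.
\end{proof}

\begin{lemma}\label{cox2model}
Let $X$ be a normal variety such that $\OO^*(X)=\KK^*$, the group $\Cl(X)$ is a lattice, and $R:=\RR(X)$ is finitely generated. Then $R$ is admissible, and $X$ is a model of $R$.
\end{lemma}

\begin{proof}
Let $K\subset\WDiv(X)$ lift $\Cl(X)$, and view $R$ inside the Laurent polynomial ring $B:=\bigoplus_{D\in K}\KK(X)\chi^D$. The map $g\chi^D\mapsto\dv(g)+D$ is a surjection from the group of nonzero homogeneous elements of $B$ onto $\WDiv(X)$. Its kernel is $\KK^*$, and $R^+$ is the preimage of the effective divisors. Every divisor is a difference of effective ones, so this group is $H$. Thus the grading is faithful and $L=\KK(X)$. Units of $R$ are homogeneous and have divisor zero, so they are constant.

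For each prime divisor choose a preimage $p\in R^+$. Divisibility in $R^+$ corresponds to the order relation of divisors. Hence these $p$ are pairwise nonassociated primes of $R$, and every element of $R^+$ is a product of them up to a scalar. Inverting them gives the factorial ring $B$. By Nagata's criterion~\cite[Thm.~20.2]{Ma}, a noetherian domain is factorial if it becomes so after inverting a set of prime elements. So $R$ is factorial. By construction, $\nu_p$ restricts on $L^*$ to the order along the divisor of $p$.
\end{proof}

\section{Points and cones}\label{sec:local}

We now attach a cone to each point of a model. This section contains the main step of the proof.

Let $R$ be admissible, and let $\FF=\{f_1,\dots,f_r\}$ be a system of pairwise nonassociated homogeneous prime generators. One obtains such a system by factoring any homogeneous generators. We may take $\FF\subset P$. If $r=0$, then $R=\KK$, all varieties in question are points, and everything below is trivial. So we assume $r\ge1$. Set $w_i:=\deg f_i$ and, for $I\subset\{1,\dots,r\}$,
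$$
f_I:=\prod_{i\in I}f_i,\qquad A_I:=L\cap R_{f_I},\qquad K_I:=\sum_{i\in I}\ZZ w_i,\qquad \tau_I:=\cone(w_i;\;i\in I).
$$
The cone $\tau_I$ lives in $K\otimes\QQ$. Its relative interior $\tau_I^\circ$ consists of the combinations of the $w_i$, $i\in I$, with all coefficients positive. Two cones \emph{overlap} if their relative interiors meet. An \emph{$I$-monomial} is a product of nonnegative powers of the $f_i$, $i\in I$.

The subsets $I$ stand for the faces of the positive orthant used in~\cite{BeHa}. Accordingly, $I$ is a \emph{facet} if it omits exactly one index, and an \emph{$\FF$-face} if no power of $f_I$ lies in the ideal $\langle f_j;\; j\notin I\rangle$. In the latter case $\tau_I$ is a \emph{projected $\FF$-face}. Facets are $\FF$-faces, because the $f_i$ are nonassociated primes.

Let $X$ be a model of $R$. We write $Z(h)$ for the support of $\dv(h)$ and set, for $x\in X$,
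$$
S_x:=\{h\in R^+;\; x\notin Z(h)\},\qquad I(x):=\{i;\; f_i\in S_x\},\qquad \tau(x):=\tau_{I(x)} .
$$
A product of elements of $R^+$ lies in $S_x$ if and only if all its factors do.

\begin{lemma}\label{monomial}
If $h\in S_x$ is a sum of elements $h_j\in R^+$ of degree $\deg h$, then some $h_j$ lies in $S_x$. In particular, $\deg h$ is the degree of an $I(x)$-monomial.
\end{lemma}

\begin{proof}
The functions $h_j/h$ have no pole through $x$, so they belong to $\OO_{X,x}$ by normality. Their sum is $1$, hence one of them is a unit, and this $h_j$ lies in $S_x$. For the second claim, expand $h$ into monomials in the $f_i$.
\end{proof}

\begin{proposition}\label{local}
Let $X$ be a model of $R$, let $x\in X$, and set $I:=I(x)$.
\begin{enumerate}
\item[(i)] $I$ is an $\FF$-face.
\item[(ii)] $\OO_{X,x}$ is the localization of $A_I$ at a maximal ideal.
\item[(iii)] A class $w\in K=\Cl(X)$ is Cartier at $x$ if and only if $w\in K_I$.
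\item[(iv)] Let $U$ be an affine open neighbourhood of $x$, and let $h\in S_x$ be divisible by every $p\in P$ with $D_p\cap U=\emptyset$. Then $\deg h\in\tau(x)^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The powers of $f_I$ lie in $S_x$, and the homogeneous multiples of the $f_j$, $j\notin I$, do not. Apply Lemma~\ref{monomial}.

(ii) Since $f_I\in S_x$, we have $A_I\subset\OO_{X,x}$. Write a nonzero $g\in\OO_{X,x}$ as $a/b$ with coprime $a,b\in R^+$. Then $\dv(b)$ is the polar divisor of $g$, so $b\in S_x$. Lemma~\ref{monomial} provides an $I$-monomial $m$ of degree $\deg b$. Now $g$ is the quotient of $a/m\in A_I$ by $b/m\in A_I$, and the latter does not vanish at $x$.

(iii) The class $w$ is Cartier at $x$ if and only if it contains a divisor whose support misses $x$. Such divisors are the $\dv(a/b)$ with $a,b\in S_x$. By Lemma~\ref{monomial}, their classes form the group $K_I$.

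(iv) As $U$ is affine, there is a $g\in\OO(U)$ with $g(x)\ne0$ that vanishes on $Z(f_I)\cap U$. Then $\nu_p(g/f_I)\ge0$ whenever $D_p$ meets $U$. All other $p$ divide $h$. So $c:=h^ng/f_I$ lies in $R$ for large $n$, and hence in $S_x$. Lemma~\ref{monomial} gives $\deg c\in\tau_I$, and therefore
\[
n\deg h\;=\;\deg c+\sum_{i\in I}w_i\;\in\;\tau_I^\circ. \qedhere
\]
\end{proof}

\begin{corollary}\label{overlap}
If two points $x,y$ of a model lie in an affine open set $U$, then $\tau(x)$ and $\tau(y)$ overlap.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{local}~(iv) at both points to the product $h$ of the finitely many $p\in P$ with $D_p\cap U=\emptyset$.
\end{proof}

\section{Bunches and gluing}\label{sec:bunch}

Here we recall bunched rings and their varieties from~\cite[Sec.~2]{BeHa}, and we show that these varieties are models. We keep $R$ and $\FF$ as before.

\begin{definition}
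An \emph{$\FF$-bunch} is a nonempty set $\Phi$ of projected $\FF$-faces subject to two conditions.
\begin{itemize}
\item[(B1)] The members of $\Phi$ are exactly the projected $\FF$-faces $\tau$ that satisfy $\emptyset\ne\tau^\circ\cap\sigma^\circ\ne\sigma^\circ$ for all $\sigma\in\Phi\setminus\{\tau\}$.
\item[(B2)] Every facet $I$ satisfies $K_I=K$ and $\tau_I^\circ\supset\sigma^\circ$ for some $\sigma\in\Phi$.
\end{itemize}
The triple $(R,\FF,\Phi)$ is then called a \emph{bunched ring}.
\end{definition}

Let $\Phi^+$ denote the set of projected $\FF$-faces $\tau$ with $\tau^\circ\supset\sigma^\circ$ for some $\sigma\in\Phi$. An $\FF$-face $I$ is \emph{relevant} if $\tau_I\in\Phi^+$. By a \emph{maximal collection} we mean a maximal set of pairwise overlapping projected $\FF$-faces.

\begin{lemma}\label{maximal}
The maximal collections are the sets $\Phi^+$, where $\Phi$ satisfies {\rm(B1)}.
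\end{lemma}

\begin{proof}
If $\Phi$ satisfies (B1), then its members overlap pairwise, and so do those of $\Phi^+$. A projected $\FF$-face outside $\Phi^+$ that overlaps all members of $\Phi$ would belong to $\Phi\subset\Phi^+$ by (B1). Thus $\Phi^+$ is maximal.

Given a maximal collection $\Psi$, let $\Phi$ consist of the members whose relative interior is minimal under inclusion. Then $\Psi\subset\Phi^+$, and maximality gives equality. The members of $\Phi$ satisfy the condition in (B1). Conversely, any $\tau$ satisfying it overlaps all members of $\Phi$, hence of $\Psi$, and so belongs to $\Psi$. Thus $\tau^\circ\supset\sigma^\circ$ for some $\sigma\in\Phi$, and the condition forces $\tau=\sigma$.
\end{proof}

Fix a bunched ring $(R,\FF,\Phi)$, and set $U_I:=\Spec A_I$. If $I$ and $J$ are relevant, then $\tau_I$ and $\tau_J$ overlap. So there are monomials $m_I$ and $m_J$ of equal degree that involve precisely the $f_i$ with $i\in I$ and $i\in J$, respectively. For $t:=m_J/m_I$ we have $R_{f_I}[t^{-1}]=R_{f_{I\cup J}}=R_{f_J}[t]$. In degree zero, this gives
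\begin{equation}\label{glue}
t\in A_I,\qquad t^{-1}\in A_J,\qquad A_I[t^{-1}]=A_{I\cup J}=A_J[t].
\end{equation}
Hence $U_{I\cup J}$ is a principal open subset of both $U_I$ and $U_J$. Gluing the $U_I$, for $I$ relevant, along these subsets defines
$$
X(R,\FF,\Phi)\;:=\;\bigcup_{I\text{ relevant}}U_I .
$$
The gluing is consistent, since the triple intersections are the $U_{I\cup J\cup J'}$ and all maps come from inclusions of subrings of $L$. It is the gluing by which the quotient of $\bigcup_I\Spec R_{f_I}$ by the torus $\Spec\KK[K]$ is constructed in~\cite{BeHa}. Only the minimal relevant faces are used there, which gives the same space because $I\subset J$ implies $U_J\subset U_I$.

\begin{proposition}\label{bunch2model}
$X:=X(R,\FF,\Phi)$ is a model of $R$ with the $A_2$-property, and every relevant face is of the form $I(x)$ with $x\in X$.
\end{proposition}

\begin{proof}
\emph{Step 1. $X$ is a normal $A_2$-variety.}
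The algebra $A_I$ is spanned by the Laurent monomials of degree zero in $f_1,\dots,f_r$ with nonnegative exponents outside $I$, so it is finitely generated by Gordan's lemma. It is normal because $R_{f_I}$ is. Any two charts meet, so $X$ is integral.

By~\eqref{glue}, the function $t$ defines a morphism $U_I\cup U_J\to\PP^1$ under which the two standard charts have the preimages $U_I$ and $U_J$. This morphism is therefore affine. Since $\PP^1$ has the $A_2$-property, so has $U_I\cup U_J$, and hence $X$. In particular, the sets $U\times U$ with $U$ affine and open cover $X\times X$, so $X$ is separated.

\smallskip
\emph{Step 2. Every $p\in P$ defines a prime divisor.}
Choose a facet $J$ with $p\nmid f_J$. By (B2), it is relevant, and each $b\in R^+$ has the degree of a Laurent monomial $\mu_b$ in the $f_j$, $j\in J$. Write $g\in L^*$ in lowest terms as
$$
g\;=\;\frac ab\;=\;\frac{a/\mu_b}{b/\mu_b}.
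$$
This shows that $L$ is the quotient field of $A_J$, and that $\OO_p:=\{g\in L;\;\nu_p(g)\ge0\}$ is a localization of $A_J$. Moreover, $\nu_p(p/\mu_p)=1$. So $\OO_p$ is a discrete valuation ring, and $\nu_p$ restricts on $L^*$ to the order along a prime divisor $D_p\subset X$. For relevant $I$ we have
\begin{equation}\label{meets}
D_p\cap U_I\ne\emptyset\iff A_I\subset\OO_p\iff p\nmid f_I .
\end{equation}
The first equivalence is (V1). For the second, ``$\Leftarrow$'' is clear, and if $p\mid f_I$, then the element $t\in A_I$ of~\eqref{glue} has $\nu_p(t)<0$.

\smallskip
\emph{Step 3. The map $p\mapsto D_p$ is bijective.}
Let $p$ and $J$ be as in Step~2. If $D_q=D_p$, then $q\nmid f_J$ by~\eqref{meets}, and $\nu_q(p/\mu_p)=1$ forces $q=p$.

Now let $D$ be any prime divisor, and let $U_I$ be a chart meeting it. Since $U_I$ is affine, $\OO(D)$ has a section $g$ over $U_I$ with a pole along $D$. As $g\notin A_I$, we have $\nu_p(g)<0$ for some $p\nmid f_I$. By~\eqref{meets}, the pole $D_p$ of $g$ meets $U_I$, and so it equals $D$.

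\smallskip
\emph{Step 4. Every relevant face $I$ occurs.}
Since $I$ is an $\FF$-face, the Nullstellensatz gives a $\KK$-algebra homomorphism $\varphi\colon R_{f_I}\to\KK$ annihilating all $f_j$ with $j\notin I$. Its restriction to $A_I$ is a point $x\in U_I$, and~\eqref{meets} shows $I\subset I(x)$. For $j\notin I$, the ideal of $D_{f_j}\cap U_I$ is
$$
\{g\in A_I;\;\nu_{f_j}(g)>0\}\;=\;A_I\cap f_jR_{f_I}\;\subset\;\ker\varphi .
$$
Thus $x\in D_{f_j}$, and $I(x)=I$.
\end{proof}

\section{The characterization}

We can now prove the theorem of Berchtold and Hausen. In both directions, Corollary~\ref{overlap} makes the face of a point relevant, and Proposition~\ref{local}~(ii) then finds the point in the corresponding chart.

\begin{theorem}\label{main}
For a bunched ring $(R,\FF,\Phi)$ with grading lattice $K$, the variety $X=X(R,\FF,\Phi)$ is normal and $A_2$-maximal, and
$$
\OO^*(X)=\KK^*,\quad \Cl(X)\cong K,\quad \RR(X)\cong R,\quad \dim X=\dim R-\rank K .
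$$
Conversely, let $X$ be a normal $A_2$-variety such that $\OO^*(X)=\KK^*$, the group $\Cl(X)$ is a lattice, and $R:=\RR(X)$ is finitely generated. Then there are a bunched ring $(R,\FF,\Phi)$ and an open embedding $X\subset X(R,\FF,\Phi)$ with complement of codimension at least two; the system $\FF$ may be prescribed. If $X$ is $A_2$-maximal, then $X=X(R,\FF,\Phi)$.
\end{theorem}

\begin{proof}[Proof, Part 1]
We begin with the converse. By Lemma~\ref{cox2model}, the algebra $R$ is admissible and $X$ is a model of it. Take any system $\FF$ as in Section~\ref{sec:local}. The cones $\tau(x)$, $x\in X$, are pairwise overlapping projected $\FF$-faces by Proposition~\ref{local}~(i) and Corollary~\ref{overlap}. Enlarge them to a maximal collection. By Lemma~\ref{maximal}, it has the form $\Phi^+$, where $\Phi$ satisfies (B1).

Let $I$ be the facet omitting $j$. Since $X$ is normal, $D_{f_j}$ contains a smooth point $x$ of $X$ that lies on no other $D_{f_i}$. Then $I=I(x)$. So $\tau_I\in\Phi^+$, and Proposition~\ref{local}~(iii) gives $K_I=K$. This is (B2).

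Each $I(x)$ is relevant, so each $\OO_{X,x}$ is a local ring of $X(R,\FF,\Phi)$ by Proposition~\ref{local}~(ii). Now (V2) gives the open embedding. By Proposition~\ref{bunch2model}, its target is an $A_2$-variety and, like $X$, a model of $R$. Hence every prime divisor of the target meets $X$, and the claims follow.
\end{proof}

\begin{proof}[Proof, Part 2]
Let $X=X(R,\FF,\Phi)$. Proposition~\ref{bunch2model} and Lemma~\ref{model2cox} give everything except maximality. Let $X\subset X'$ be an open embedding into an $A_2$-variety, with complement of codimension at least two. The normalization map of $X'$ is finite, surjective and an isomorphism over $X$, so we may assume that $X'$ is normal. The closures of the $D_p$ then make $X'$ a model of $R$, and the sets $I(x)$ of the points $x\in X$ remain unchanged.

Let $x'\in X'$. By Corollary~\ref{overlap}, the projected $\FF$-face $\tau(x')$ overlaps all $\tau(x)$ with $x\in X$. These include all members of $\Phi^+$ by Proposition~\ref{bunch2model}. Since $\Phi^+$ is a maximal collection, $I(x')$ is relevant. Thus $\OO_{X',x'}$ is the local ring of a point of $U_{I(x')}\subset X$ by Proposition~\ref{local}~(ii), and (V1) gives $x'\in X$.
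\end{proof}

\section{Singularities and cones of divisors}

We close by deriving the descriptions of~\cite[Secs.~5 and~7]{BeHa} for $X=X(R,\FF,\Phi)$. Proposition~\ref{bunch2model} and the preceding argument, applied to $X'=X$, show that the sets $I(x)$ are exactly the relevant faces. So $X$ is the disjoint union of the nonempty strata $\{x\in X;\; I(x)=I\}$, where $I$ is relevant. Proposition~\ref{local}~(iii) now gives the following at once.

\begin{corollary}
A point $x\in X$ is factorial if and only if $K_{I(x)}=K$, and it is $\QQ$-factorial if and only if $\tau(x)$ has full dimension. The group $\Pic(X)\subset K$ is the intersection of the $K_I$ over the minimal relevant faces $I$.
\end{corollary}

The effective, moving and semiample cones are generated by the classes that are effective, have a base locus of codimension at least two, and have no base points, respectively. The ample cone consists of the positive multiples of those $w\in K$ for which $X$ is covered by affine sets $X\setminus Z(h)$ with $0\ne h\in R_w$.

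\begin{corollary}
In $K\otimes\QQ$, we have
\begin{align*}
\Eff(X)&=\cone(w_1,\dots,w_r), & \Mov(X)&=\bigcap_{I\ \mathrm{facet}}\tau_I,\\
\SAmple(X)&=\bigcap_{\tau\in\Phi}\tau, & \Ample(X)&=\bigcap_{\tau\in\Phi}\tau^\circ .
\end{align*}
\end{corollary}

\begin{proof}
The last two intersections do not change if $\Phi$ is replaced by $\Phi^+$, which is the set of all $\tau(x)$. The effective divisors of class $w$ are the $\dv(h)$ with $0\ne h\in R_w$, and $R_w$ is spanned by monomials. This gives $\Eff(X)$, and it shows that the fixed components of an effective class are among the $D_{f_j}$. By Lemma~\ref{monomial}, a point $x$ lies outside the base locus of $w$ if and only if $w$ is the degree of an $I(x)$-monomial. Applying this to all points gives $\SAmple(X)$, and applying it to general points of the $D_{f_j}$ gives $\Mov(X)$.

An ample class lies in every $\tau(x)^\circ$ by Proposition~\ref{local}~(iv). Conversely, let $w\in\tau_I^\circ$ for all relevant $I$. Then some positive multiple of $w$ is the common degree of monomials $m_I$ involving precisely the $f_i$ with $i\in I$. By~\eqref{meets}, the set $Z(m_J)$ misses $U_J$, so $Z(m_I)\cap U_J$ is the zero set of $m_I/m_J$. By~\eqref{glue}, this is $U_J\setminus U_I$. Hence the sets $X\setminus Z(m_I)$ are the affine charts $U_I$, and they cover $X$.
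\end{proof}

\end{document}
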